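\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Loop soup representation of $\zeta$-regularised determinants\\in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\grad}{grad}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hol}{\mathcal Hol}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathscr L}
\newcommand{\cO}{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
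\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
On a compact manifold of dimension $d\in\{2,3\}$, Perruchaud and Sauzedde expressed the inverse determinant of a covariant Laplacian as the mean of a product of Wilson loops over a Brownian loop soup. We find the exact range of dimensions in which this representation holds after a deterministic renormalisation. It is $d\le3$ if the curvature has non-zero trace, $d\le7$ if the curvature is traceless but non-zero, and all $d$ if the connection is flat. After taking real parts of the Wilson loops, every bundle is covered up to $d=7$.

We then obtain a representation in every dimension, allowing endomorphism-valued potentials, by removing from each Wilson loop its Taylor polynomial of order $\lfloor d/2\rfloor$. This order is optimal. A second version, in which the product is conditioned on a denser soup, applies to all non-negative Laplace-type operators, with or without zero modes.
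\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph*{Determinants and loop soups}
The $\zeta$-regularised determinant of a Laplace-type operator is the partition function of the associated Gaussian field, and it is the basic ingredient of analytic torsion. It is defined by analytic continuation, which hides most of its structure. On a finite graph there is a more transparent description, due to Le Jan \cite{LeJanBook}: the inverse determinant of a twisted Laplacian is proportional to the mean of a product of traces of holonomies, taken over a Poisson ensemble of loops.

Perruchaud and Sauzedde \cite{PS} proved this formula in the continuum. Let $M$ be a compact Riemannian manifold of dimension $d$, and $E$ a vector bundle of rank $n$ with a metric connection $\nabla$. Let $m\ge0$ be a mass function, and suppose that $m\not\equiv0$ or that $M$ has a boundary. Set $L_\nabla=\frac12\nabla^*\nabla+m$ and $L_{\rm sc}=\frac12\Delta+m$. Write $\tr$ for the normalised trace, and $\cL_\delta$ for the loops of duration at least $\delta$ in a massive Brownian loop soup of intensity $\alpha$. For $d\in\{2,3\}$, they show that
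\begin{equation}\label{eq:PS}
\frac{\det(L_{\rm sc})^{\alpha}}{\det(L_\nabla)^{\alpha/n}}
=\E\Big[\lim_{\delta\to0}Q_\delta\Big],\qquad Q_\delta\coloneqq\prod_{\ell\in\cL_\delta}\tr\Hol^\nabla(\ell).
\end{equation}
The limit exists almost surely and in every $L^p$, so the product over all loops is a true random variable.

\paragraph*{The critical dimension}
Higher dimensions, including the physical one $d=4$, are left open in \cite{PS}. Two predictions are made there for non-flat connections: that the martingale $Q_\delta/\E[Q_\delta]$ ceases to converge at $d=4$, and that a renormalised product might nevertheless exist for $d=4$ and $d=5$. With deterministic renormalisation, each prediction turns out to be right for one class of connections and wrong for another. Let $F$ be the curvature of $\nabla$, and set
\begin{equation}\label{eq:dc}
d_c\coloneqq\begin{cases}4&\text{if }\tr F\not\equiv0,\\ 8&\text{if }\tr F\equiv0\text{ and }F\not\equiv0,\\ \infty&\text{if }F\equiv0.\end{cases}
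\end{equation}
For $d<d_c$, we prove that \eqref{eq:PS} holds, with the same modes of convergence, once $Q_\delta$ is multiplied by an explicit factor built from heat coefficients. For $d\ge d_c$, no sequence of constants can make $Q_\delta$ converge, even in law, to a variable with non-zero mean.

The curvature is traceless for all real bundles and all $SU(n)$ connections. Any complex bundle may be regarded as a real one, which amounts to replacing $\tr$ with $\Re\tr$. Thus every bundle is covered up to dimension seven. For $d=4$ the result reads
\begin{equation}\label{eq:four}
\frac{\det(L_{\rm sc})^{\alpha}}{\det(L_\nabla)^{\alpha/n}}
=\E\Big[\lim_{\delta\to0}\,(e^\gamma\delta)^{-\frac{\alpha\YM(\nabla)}{96\pi^2}}\prod_{\ell\in\cL_\delta}\Re\tr\Hol^\nabla(\ell)\Big],
\end{equation}
where $\gamma$ is Euler's constant and $\YM(\nabla)\coloneqq\int_M\sum_{i<j}\tr(F_{ij}^*F_{ij})\dd x$ is the Yang--Mills energy. A power law with exponent depending on this energy was anticipated in \cite{PS}.

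The thresholds have a simple origin. Convergence is governed by the second moment of $\tr\Hol-1$ under the loop measure, which gives a weight of order $t^{-d/2-1}\dd t$ to durations near $t$. For a loop of duration $t$, the quantity $\tr\Hol-1$ is of order $t$ when $\tr F\ne0$, and of order $t^2$ when the curvature is traceless.

\paragraph*{A formula in every dimension}
Beyond the critical dimension, the counterterms have to depend on the loops. Shrinking a loop towards its root gives a Taylor expansion of its Wilson loop. Each term pairs an iterated integral of the loop with a polynomial in the curvature and its derivatives at the root. Our main result, Theorem~\ref{th:main}, states that the representation holds in every dimension once the terms of orders $2$ to $\lfloor d/2\rfloor$ are removed from each factor. It also says that none of these terms can be kept, unless it vanishes identically. For $d\le3$ there is nothing to remove, and we recover \eqref{eq:PS}. The theorem allows for non-negative endomorphism-valued potentials, an extension proposed in \cite[Remark 2.4]{PS}.

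There is a second route to all dimensions, which leaves the Wilson loops untouched. We realise the soup as a random subset of a denser one, and average over the choice of the subset. The renormalised product then converges for any non-negative Laplace-type operator (Theorem~\ref{th:cond}). No mass, boundary or sign condition on the potential is needed, so this covers Hodge Laplacians and squares of Dirac operators on closed manifolds. Without averaging, the assumption of a mass or a boundary cannot be dropped (Proposition~\ref{prop:gap}).

\paragraph*{Earlier work}
We take from \cite{PS} the framework and the strategy of combining a Feynman--Kac formula, Campbell's formula and a martingale. Twisted holonomies appear on graphs in the work of Kassel and L\'evy \cite{KL}, and flat connections on manifolds were treated by Le Jan \cite{LeJanHom}. For scalar potentials in low dimension, our product is an exponential of Le Jan's renormalised occupation field \cite{LeJanBook}. Other renormalised multiplicative functionals of the planar soup are studied in \cite{CGPR,LeJanWind}.

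At the level of expectations, the relation between determinants and the truncated mass of the loop measure is a classical heat kernel computation; see \cite{APPS,Dubedat}. The issue here is the existence of the random variable. Our subtraction scheme is a pathwise relative of Hadamard's canonical products and of Dang's factorisation of $\zeta$-determinants \cite{Dang}, where the integer $\lfloor d/2\rfloor$ also occurs. The $L^2$ criterion for infinite products goes back to Kakutani \cite{Kakutani}.

All our connections are smooth. For rough gauge fields in dimension two, see the recent works \cite{BCCKM,BCHZ}, which use different methods.

\paragraph*{Expansion along small loops}
The estimate behind these results is Proposition~\ref{prop:tech}. It couples a short Brownian loop on $M$ with a Euclidean one, and identifies in every $L^p$ the leading term of the Taylor remainder of the holonomy, at any order. It therefore supplies both the upper bounds needed for convergence and the lower bounds needed for divergence. Stochastic Taylor expansions of this kind are a familiar tool for heat kernel asymptotics \cite{Baudoin,BenArous,Bismut}. We give a direct proof of the version we need.

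\paragraph*{Outline}
Section~\ref{sec:frame} fixes the notation and ends with the precise statements. Section~\ref{sec:heat} states the technical estimate, and deduces the properties of the loop measure that we use. Section~\ref{sec:mart} proves a dichotomy for Poisson products and derives the main results from it. The technical estimate is proved in Section~\ref{sec:tech}.

\section{Framework and statements}\label{sec:frame}

\subsection{Laplace-type operators and heat coefficients}

Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$, with a possibly empty smooth boundary, and let $m\ge0$ be a smooth function on $M$. We view $M$ as a domain in a closed manifold $\widehat M$, to which all objects are smoothly extended. We write $\Delta$ for the non-negative Laplace--Beltrami operator, and $p_t$ for the kernel of $e^{-t\Delta/2}$ on $\widehat M$. Recall that $(2\pi t)^{d/2}p_t(x,x)\to1$ uniformly as $t\to0$, and that $p_t$ is uniformly bounded for $t\ge1$.

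A \emph{datum} $(E,\nabla,V)$ consists of a real or complex metric vector bundle $E$ of rank $n$, a smooth metric connection $\nabla$ with curvature $F$, and a smooth self-adjoint section $V$ of $\End(E)$. It defines the operator
\[L=\tfrac12\nabla^*\nabla+m+V,\]
with Dirichlet boundary conditions. Every formally self-adjoint Laplace-type operator has this form, up to the factor $\frac12$. We set $\tr=\frac1n\Tr$ on the fibres of $\End(E)$. If $L\ge0$, we let $\zeta_L$ be the meromorphic continuation of the sum of $\lambda^{-s}$ over its positive eigenvalues $\lambda$, and we set $\det L=\exp(-\zeta_L'(0))$.

We compare two data, indexed by $0$ and $1$, whose operators are non-negative. Set
\[h(t)\coloneqq\frac{\Tr e^{-tL_1}}{n_1}-\frac{\Tr e^{-tL_0}}{n_0},\qquad
\zeta\coloneqq\frac{\zeta_{L_1}}{n_1}-\frac{\zeta_{L_0}}{n_0},\qquad
b\coloneqq\frac{\dim\ker L_1}{n_1}-\frac{\dim\ker L_0}{n_0}.\]
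As $t\to0$, there is a full asymptotic expansion
\[h(t)\sim\sum_{j\ge0}a_j\,t^{(j-d)/2},\]
whose coefficients are integrals of local quantities over $M$ and $\partial M$ \cite{Gilkey,Greiner}. The associated counterterm is
\begin{equation}\label{eq:D}
D(\delta)\coloneqq\sum_{j<d}\frac{2a_j}{d-j}\,\delta^{(j-d)/2}-a_d(\log\delta+\gamma).
\end{equation}
Our main theorem is stated under the hypothesis
\begin{equation}\tag{H}\label{H}
V_0\ge0\text{ and }V_1\ge0\text{ on }M,\qquad\text{and}\qquad m\not\equiv0\text{ or }\partial M\ne\emptyset.
\end{equation}

\subsection{The loop soup and its Wilson loops}

Let $\PP_{t,x,y}$ be the law of the Brownian bridge $W$ in $\widehat M$ from $x$ to $y$ with duration $t$. It is a semimartingale on $[0,t]$; see \cite[Sections 5.4 and 5.5]{Hsu}. Set
\[\dd\PP^m_{t,x,y}\coloneqq\mathbf 1_{W\subset M}\,e^{-\int_0^tm(W_s)\dd s}\dd\PP_{t,x,y},\]
and write $\E^m_{t,x,y}$ for the corresponding integral. On the space $\sL$ of rooted loops, the loop measure is
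\[\Lambda\coloneqq\int_0^\infty\!\!\int_M\frac{p_t(x,x)}t\,\PP^m_{t,x,x}\dd x\dd t.\]
The loop soup $\cL$ of intensity $\alpha>0$ is the Poisson process with intensity measure $\alpha\Lambda$ \cite{LW}. We write $T=T(\ell)$ for the duration of a loop, $\sL_\delta\coloneqq\{T\ge\delta\}$ and $\cL_\delta\coloneqq\cL\cap\sL_\delta$.

The \emph{twisted holonomy} of a datum along a path $\ell$ is the family of maps $H_s:E_{\ell_0}\to E_{\ell_s}$ defined as follows. In a local orthonormal frame where $\nabla=\mathrm d+A$, it solves the Stratonovich equation
\[\mathrm dH_s=-\big(A(\ell_s)\circ\mathrm d\ell_s+V(\ell_s)\dd s\big)H_s,\qquad H_0=I.\]
When $V=0$, this is parallel transport. Since $A$ is skew-adjoint, $\mathrm d(H^*H)=-2H^*VH\dd s$. Hence $|H_s|\le e^{s\|V\|_\infty}$, and $|H_s|\le1$ if $V\ge0$ along the path.

For a loop we set $H(\ell)\coloneqq H_T$, and we call $\tau(\ell)\coloneqq\tr H(\ell)$ the \emph{Wilson loop}. For our two data, we set
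\[\chi\coloneqq\tau_1-\tau_0.\]
If the datum $0$ is the trivial line bundle with $\nabla_0=\mathrm d$ and $V_0=0$, then $1+\chi=\tau_1$. We fix versions of all stochastic integrals that are measurable on $\sL$.

\subsection{Taylor expansion of a Wilson loop}

Fix $r>0$ such that $2r$ is smaller than the injectivity radius of $\widehat M$. Around $x\in M$, use normal coordinates $y\in T_xM$, and trivialise $E$ by parallel transport along the geodesics from $x$. In this radial gauge,
\begin{equation}\label{eq:radial}
A_j(y)=\sum_i\int_0^1s\,y^iF_{ij}(sy)\dd s.
\end{equation}
Let $A^{[j]}$ and $V^{[j]}$ be the homogeneous parts of degree $j$ of the Taylor series of $A$ and $V$ at the origin. Note that $A^{[0]}=0$.

Let $y:[0,T]\to T_xM$ start from $0$, and be either piecewise smooth or a continuous semimartingale. Set $H^{(0)}_s=I$, $H^{(1)}_s=0$, and for $k\ge2$,
\begin{equation}\label{eq:rec}
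\Omega^{(k)}_s\coloneqq\int_0^s\Big(A^{[k-1]}(y_u)\circ\mathrm dy_u+V^{[k-2]}(y_u)\dd u\Big),\qquad
H^{(k)}_s\coloneqq-\sum_{j=2}^k\int_0^s(\circ\,\mathrm d\Omega^{(j)}_u)\,H^{(k-j)}_u.
\end{equation}
We write $H^{(k)}(x,y)$ for the value at time $T$, and $\chi^{(k)}(x,y)$ for the normalised trace of $H^{(k)}(x,y)$ for the datum $1$ minus that for the datum $0$.

If $y$ is a piecewise smooth loop, $H^{(k)}(x,y)$ is the coefficient of $\lambda^k$ in the Taylor expansion of the twisted holonomy of the shrunk loop $s\mapsto\exp_x(\lambda y_{s/\lambda^2})$. In general, $H^{(k)}$ is multiplied by $\lambda^k$ when $y$ is replaced with $\lambda y_{\cdot/\lambda^2}$. It is a finite linear combination of iterated integrals of the path $s\mapsto(s,y_s)$. The coefficients are polynomials in the jets of $F$ and $V$ at $x$, and are continuous in $x$. For example, along a loop,
\begin{equation}\label{eq:H2}
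H^{(2)}(x,y)=-\sum_{i<j}F_{ij}(x)\,\mathcal A^{ij}(y)-T\,V(x),\qquad
\mathcal A^{ij}(y)\coloneqq\frac12\int_0^T\big(y^i\circ\mathrm dy^j-y^j\circ\mathrm dy^i\big).
\end{equation}

\begin{definition}
We say that $\chi^{(k)}$ is \emph{trivial} if $\chi^{(k)}(x,y)=0$ for all $x\in M$ and all piecewise smooth loops $y$ in $T_xM$ rooted at $0$. For $N\ge1$, we set
\[\kappa_N\coloneqq\inf\{k>N:\chi^{(k)}\text{ is not trivial}\}\in\{N+1,N+2,\dots,\infty\}.\]
\end{definition}

In particular, $\kappa_1$ is the order of contact between $\tau_0$ and $\tau_1$ on small smooth loops.

Now let $\ell$ be a Brownian loop rooted at $x$, and $k\ge2$. If $T(\ell)\le1$ and $\ell$ stays in the open ball $B(x,r)$, we set $H^{(k)}(\ell)\coloneqq H^{(k)}(x,\exp_x^{-1}\ell)$. Otherwise we set $H^{(k)}(\ell)\coloneqq0$. We define $\chi^{(k)}(\ell)$ in the same way. For $N\ge1$, the Taylor remainders are
\[H^{>N}\coloneqq H-I-\sum_{k=2}^NH^{(k)},\qquad\chi^{>N}\coloneqq\chi-\sum_{k=2}^N\chi^{(k)}.\]

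\subsection{Representations of the determinant}

For $N\ge1$, define
\[Q_{N,\delta}\coloneqq\prod_{\ell\in\cL_\delta}\big(1+\chi^{>N}(\ell)\big),\qquad
D_N(\delta)\coloneqq D(\delta)-\sum_{k=2}^N\int_{\sL_\delta}\chi^{(k)}\dd\Lambda.\]
For $N=1$ nothing is subtracted: $\chi^{>1}=\chi$ and $D_1=D$. For every $N$, the counterterm $D_N$ is local in the data. Indeed, $\int_{\sL_\delta}\chi^{(k)}\dd\Lambda$ is the integral over $x\in M$ of a polynomial in the jets of $F_i$ and $V_i$ at $x$, with coefficients that do not depend on the connections or the potentials.

\begin{definition}
A family of random variables, indexed by a cut-off, is \emph{not renormalisable} if the following holds. Let $(X_j)$ be its values along any sequence of cut-offs tending to the limit, and let $(c_j)$ be any complex constants. Then every limit in probability of $c_jX_j$ is almost surely zero, and every integrable limit in law of $c_jX_j$ has mean zero.
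\end{definition}

\begin{theorem}\label{th:main}
Assume \eqref{H}. Let $d\ge2$, $\alpha>0$ and $N\ge1$.
\begin{enumerate}
\item Suppose that $d<2\kappa_N$, which is always the case if $N\ge\lfloor d/2\rfloor$. Then the limit
\[Z_N\coloneqq\lim_{\delta\to0}e^{-\alpha D_N(\delta)}Q_{N,\delta}\]
exists almost surely and in $L^p$ for all $p\in[1,\infty)$, and
\[\E[Z_N]=e^{\alpha\zeta'(0)}=\frac{\det(L_0)^{\alpha/n_0}}{\det(L_1)^{\alpha/n_1}}.\]
\item Suppose that $d\ge2\kappa_N$. Then $Q_{N,\delta}$ is not renormalisable as $\delta\to0$.
\end{enumerate}
\end{theorem}

When $V_0=V_1=0$, $d\le3$ and $N=1$, we will see that $D=0$, and the first part is the product formula of \cite[Theorem 2.1]{PS}. Comparing a single connection with the scalar Laplacian gives the thresholds announced in the introduction.

\begin{corollary}\label{cor:main}
Assume that $m\not\equiv0$ or $\partial M\ne\emptyset$. Let the datum $1$ be $(E,\nabla,0)$, and let the datum $0$ be the trivial line bundle with $\nabla_0=\mathrm d$ and $V_0=0$. Let $Q_\delta$ and $d_c$ be as in \eqref{eq:PS} and \eqref{eq:dc}.

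If $d<d_c$, then $e^{-\alpha D(\delta)}Q_\delta$ converges almost surely and in every $L^p$, $p<\infty$, to a variable with mean $\det(L_{\rm sc})^\alpha/\det(L_\nabla)^{\alpha/n}$. If $d\ge d_c$, then $Q_\delta$ is not renormalisable. The same holds with $\Re\tr$ in place of $\tr$, and then $d_c=8$ for every non-flat connection. Finally,
\begin{equation}\label{eq:a4}
a_0=a_1=a_2=a_3=0,\qquad a_4=-\frac{\YM(\nabla)}{24\,(2\pi)^{d/2}}.
\end{equation}
\end{corollary}

For $d=4$, this is \eqref{eq:four}. For $d=5$ and $M$ closed, $a_5=0$ and $D(\delta)=2a_4\delta^{-1/2}$.

For the next statement we drop \eqref{H}. Fix $q\ge0$ with $d<2(\kappa_1+q)$, for instance $q=d/2$. Fix also $K>2\max_i\|V_i\|_\infty$, and set
\[\rho(t)\coloneqq(1\wedge t)^qe^{-Kt}.\]
Let $\cL^+$ be a Poisson process with intensity $\alpha\rho(T)^{-1}\Lambda$. Keeping each of its loops independently with probability $\rho(T)$ produces a loop soup $\cL$ of intensity $\alpha$. Let $Q_\delta^R$ be the product of $1+\chi(\ell)$ over the loops of $\cL$ with $\delta\le T\le R$.

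\begin{theorem}\label{th:cond}
Let $d\ge2$, and assume only that $L_0$ and $L_1$ are non-negative. As $\delta\to0$ and $R\to\infty$, the variables
\[e^{-\alpha D(\delta)}(e^\gamma R)^{-\alpha b}\;\E\big[Q_\delta^R\,\big|\,\cL^+\big]\]
converge almost surely and in every $L^p$, $p<\infty$. The limit has mean $\det(L_0)^{\alpha/n_0}/\det(L_1)^{\alpha/n_1}$.
\end{theorem}

Without the conditioning, large loops are an obstruction in every dimension.

\begin{prop}\label{prop:gap}
Suppose that $M$ is closed, that $m=0$ and $V_0=V_1=0$, and that $\chi$ is non-zero on some piecewise smooth loop. Then for every fixed $\delta>0$, $Q_\delta^R$ is not renormalisable as $R\to\infty$.
\end{prop}

\begin{remark}
The order $\lfloor d/2\rfloor$ in Theorem~\ref{th:main} cannot be lowered in general. Compare $\mathrm d+i\varepsilon a$ with $\mathrm d$ on the trivial complex line bundle. Then $\chi^{(k)}(x,y)$ is a polynomial in $\varepsilon$, whose linear coefficient is $-i\oint_ya^{[k-1]}$. It is non-zero for some $y$ as soon as the Taylor series of $\mathrm da$ at $x$ has a non-zero term of degree $k-2$. Take $k=\lfloor d/2\rfloor\ge2$ and $\varepsilon\ne0$ small: then $d\ge2\kappa_N$ for all $N<\lfloor d/2\rfloor$.

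For pairs of connections, every multiple of four is a critical dimension. Let $J$ be a non-flat Hermitian line bundle with Wilson loop $\tau$. Let $E_1$ and $E_0$ be the even and odd parts of the exterior algebra of $J^{\oplus j}$. Then $\chi=2^{1-j}(1-\tau)^j$, so that $2\kappa_1=4j$.
\end{remark}

\begin{remark}\label{rk:pot}
In the presence of potentials, a counterterm is needed even for $d\le3$. We will see that $a_0=a_1=0$ and
\[a_2=-(2\pi)^{-d/2}\int_M(\tr V_1-\tr V_0)\dd x.\]
When $a_2\ne0$, the mean of $Q_{1,\delta}$ tends to $0$ or $\infty$. The extension proposed in \cite[Remark 2.4]{PS} thus holds once the factor $e^{-\alpha D(\delta)}$ is included, and it does not require $E_0=E_1$.
\end{remark}

\section{Heat kernels and moments of the loop measure}\label{sec:heat}

We admit for now the following estimate, whose proof is the subject of Section~\ref{sec:tech}. Here and below, $\beta$ is a standard Brownian bridge from $0$ to $0$ of duration $1$ in $T_xM$.

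\begin{prop}\label{prop:tech}
For $x\in M$ and $t\in(0,1]$, there is a coupling of $W\sim\PP_{t,x,x}$ with $\beta$, which does not depend on the datum, such that for every datum, every $k\ge2$ and every $p\ge1$,
\begin{gather*}
\big\|t^{-k/2}H^{>k-1}(W)-H^{(k)}(x,\beta)\big\|_{L^p}\le C\sqrt t,\qquad\big\|H^{(k)}(x,\beta)\big\|_{L^p}\le C,\\
\big\|r\wedge\sup\nolimits_s\dist(W_s,x)\big\|_{L^p}\le C\sqrt t.
\end{gather*}
The constant $C$ depends on neither $x$ nor $t$.
\end{prop}

The density of $\PP^m_{t,x,x}$ with respect to $\PP_{t,x,x}$ lies in $[0,1]$. By the last bound, it tends to $1$ in probability as $t\to0$ whenever $x$ is an interior point. Let $\phi$ be a real or complex polynomial function on the fibres of $\End(E_0)\oplus\End(E_1)$, viewed as real vector spaces, with coefficients continuous in $x$. Applying the proposition to both data at once, we obtain by dominated convergence
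\begin{equation}\label{eq:limit}
\lim_{t\to0}\,(2\pi t)^{d/2}\int_Mp_t(x,x)\,\E^m_{t,x,x}\big[\phi\big(t^{-k/2}H^{>k-1}\big)\big]\dd x=\int_M\E\big[\phi\big(H^{(k)}(x,\beta)\big)\big]\dd x.
\end{equation}

\subsection{The size of the Taylor remainder}

The integers $\kappa_N$ were defined through smooth loops. We first check that Brownian loops detect the same terms.

\begin{lemma}\label{le:nondeg}
Let $k\ge2$. If $\chi^{(k)}$ is trivial, then $\chi^{(k)}(W)=0$ almost surely under every $\PP_{t,x,x}$, $x\in M$. Otherwise,
\[\int_M\E\big[|\chi^{(k)}(x,\beta)|^2\big]\dd x>0.\]
\end{lemma}

\begin{proof}
We use the Wong--Zakai theorem in the following form: the iterated Stratonovich integrals of a continuous semimartingale are the limits in probability of the iterated integrals of its dyadic piecewise linear interpolations; see \cite{CL} or \cite[Chapter 14]{FV}. It follows that a linear combination of iterated integrals of $(s,y_s)$ which vanishes on all piecewise smooth loops also vanishes on any continuous semimartingale $y$, almost surely on the event that $y$ is a loop. Applied to $\exp_x^{-1}W$, stopped when $W$ leaves $B(x,r)$, this gives the first claim.

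Suppose that $\chi^{(k)}$ is not trivial. By homogeneity, there is $x\in M$ such that $\varphi\coloneqq\chi^{(k)}(x,\cdot)$ is non-zero on some piecewise smooth loop of duration $1$. Write $\varphi=\sum_j\varphi_j$, where $\varphi_j$ gathers the iterated integrals with exactly $j$ spatial differentials. Let $j_0$ be the largest index such that $\varphi_{j_0}(y)\ne0$ for some such loop $y$, and fix this loop.

Assume for contradiction that $\varphi(\beta)=0$ almost surely. By the Cameron--Martin theorem, the law of $\beta+\varepsilon y$ is equivalent to that of $\beta$. Hence, almost surely, $\varphi(\beta+\varepsilon y)=0$ for all integers $\varepsilon$. By the first paragraph, $\varphi_j(\beta+\varepsilon y)=0$ almost surely for $j>j_0$. The polynomial
\[\varepsilon\mapsto\sum_{j\le j_0}\varphi_j(\beta+\varepsilon y)\]
therefore vanishes on $\mathbb Z$. But its coefficient of degree $j_0$ is $\varphi_{j_0}(y)\ne0$, a contradiction.

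So $\E[|\chi^{(k)}(x,\beta)|^2]>0$. This quantity is continuous in $x$, and the second claim follows.
\end{proof}

\begin{corollary}\label{cor:moments}
Let $N\ge1$ and $p\ge1$, and let $k$ be an integer with $N<k\le\kappa_N$. For $t\le1$,
\begin{equation}\label{eq:upper}
\int_Mp_t(x,x)\,\E^m_{t,x,x}\big[|\chi^{>N}|^p\big]\dd x\le C\,t^{(pk-d)/2}.
\end{equation}
If $\kappa_N<\infty$, there is $c>0$ such that for $t$ small enough,
\begin{equation}\label{eq:lower}
\int_Mp_t(x,x)\,\E^m_{t,x,x}\big[1\wedge|\chi^{>N}|^2\big]\dd x\ge c\,t^{\kappa_N-d/2}.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{le:nondeg}, $\chi^{>N}=\chi^{>k-1}$ almost surely, so \eqref{eq:upper} follows from Proposition~\ref{prop:tech}. Now take $k=\kappa_N$. By \eqref{eq:limit} and Lemma~\ref{le:nondeg}, the left-hand side of \eqref{eq:upper} with $p=2$ is equivalent to a positive multiple of $t^{k-d/2}$. With $p=4$, it is $O(t^{2k-d/2})$. We conclude by the inequality $1\wedge u\ge u-u^2$, $u\ge0$.
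\end{proof}

\subsection{The determinant as a finite part}

\begin{lemma}\label{le:FK}
For every datum and every $t>0$,
\[\frac1n\Tr e^{-tL}=\int_Mp_t(x,x)\,\E^m_{t,x,x}[\tau]\dd x.\]
\end{lemma}

\begin{proof}
Let $L'=L-V$. By \cite[Theorem 3.3]{PS}, the kernel of $e^{-tL'}$ at interior points is
\[p_t(x,y)\,\E^m_{t,x,y}\big[\Hol^\nabla(W)^*\big].\]
Consider the Dyson series
\[e^{-tL}=\sum_{k\ge0}(-1)^k\int_{0<s_1<\dots<s_k<t}e^{-s_1L'}Ve^{-(s_2-s_1)L'}\cdots Ve^{-(t-s_k)L'}\dd s.\]
By the Markov property, the kernel of its $k$-th term is $p_t(x,y)$ times the $\PP^m_{t,x,y}$-integral of the $k$-th term in the expansion of $H_t^*$ in powers of $V$. This kernel is continuous in the interior, and bounded by $p_t(x,y)(t\|V\|_\infty)^k/k!$. Summing, we find that $e^{-tL}$ has kernel $p_t(x,y)\E^m_{t,x,y}[H_t^*]$. We take the trace, which is real.
\end{proof}

Assume \eqref{H} for a moment. The Dirichlet operator $L_{\rm sc}$ then has a positive first eigenvalue, so
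\[\Lambda(\sL_\delta)=\int_\delta^\infty\Tr e^{-tL_{\rm sc}}\frac{\mathrm dt}t<\infty.\]
Moreover $|\tau_i|\le1$ on loops in $M$. Hence $\Tr e^{-tL_i}\le n_i\Tr e^{-tL_{\rm sc}}$, and the $L_i$ have no kernel.

\begin{lemma}\label{le:mellin}
As $\delta\to0$ and $R\to\infty$,
\[\int_{\{\delta\le T\le R\}}\chi\dd\Lambda=\zeta'(0)+D(\delta)+b(\log R+\gamma)+o(1).\]
Under \eqref{H}, we have $\int_{\sL_\delta}\chi\dd\Lambda=\zeta'(0)+D(\delta)+o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:FK}, the left-hand side is $\int_\delta^Rh(t)\dd t/t$. Set
\[\tilde h(t)\coloneqq h(t)-\sum_{j\le d}a_jt^{(j-d)/2},\]
which is $O(\sqrt t)$ near $0$. At infinity, $h-b$ decays exponentially. For $\Re s>d/2$, and then for $\Re s>-\frac12$ by continuation,
\[\Gamma(s)\zeta(s)=\int_0^1\tilde h(t)t^{s-1}\dd t+\int_1^\infty(h(t)-b)t^{s-1}\dd t+\sum_{j<d}\frac{a_j}{s+(j-d)/2}+\frac{a_d-b}s.\]
Since $1/\Gamma(s)=s+\gamma s^2+O(s^3)$, we get $\zeta'(0)=P+\gamma(a_d-b)$, where
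\[P\coloneqq\int_0^1\tilde h(t)\frac{\mathrm dt}t+\int_1^\infty(h(t)-b)\frac{\mathrm dt}t-\sum_{j<d}\frac{2a_j}{d-j}.\]
On the other hand, direct integration gives
\[\int_\delta^Rh(t)\frac{\mathrm dt}t=P+\sum_{j<d}\frac{2a_j}{d-j}\delta^{(j-d)/2}-a_d\log\delta+b\log R+o(1).\]
The first claim follows. Under \eqref{H}, $b=0$ and $\chi$ is integrable on $\sL_\delta$, so we may take $R=\infty$.
\end{proof}

\section{Convergence and divergence of products over the soup}\label{sec:mart}

\subsection{A dichotomy for Poisson products}

Let $\mathcal P$ be a Poisson process with intensity $\mu$ on a space $S$. Let $\sigma:S\to\mathbb R_+$ be measurable, and suppose that each set $S_u\coloneqq\{\sigma\le u\}$ has finite measure. For a measurable $f:S\to\mathbb C$, set
\[\Pi_u\coloneqq\prod_{\ell\in\mathcal P\cap S_u}(1+f(\ell)).\]
If $f$ is integrable on $S_u$, conditioning on the number of points gives Campbell's formula
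\begin{equation}\label{eq:campbell}
\E[\Pi_u]=\exp\int_{S_u}f\dd\mu.
\end{equation}

\begin{lemma}\label{le:dicho}
\begin{enumerate}
\item If $f\in L^p(\mu)$ for all $p\in[2,\infty)$, then $\Pi_u/\E[\Pi_u]$ converges as $u\to\infty$, almost surely and in every $L^p$, $p<\infty$, to a variable with mean $1$.
\item If $\int_S1\wedge|f|^2\dd\mu=\infty$, then $\Pi_u$ is not renormalisable as $u\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $X_u\coloneqq\Pi_u/\E[\Pi_u]$ is a right-continuous martingale, by the independence property of $\mathcal P$. Let $p\ge2$. For $z\in\mathbb C$ we have $|1+z|^p-1-p\Re z\le C_p(|z|^2+|z|^p)$. By \eqref{eq:campbell},
\[\E\big[|X_u|^p\big]=\exp\int_{S_u}\big(|1+f|^p-1-p\Re f\big)\dd\mu\le\exp\Big(C_p\int_S\big(|f|^2+|f|^p\big)\dd\mu\Big).\]
The martingale is bounded in every $L^p$, and Doob's theorem applies.

For the second part we use the characters of $\mathbb C^*$. For $v\in\mathbb R$, set $\xi_v(z)\coloneqq|z|^{iv}z/|z|$ and $\xi_v(0)\coloneqq0$, so that $\xi_v$ is multiplicative on $\mathbb C$. We claim that
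\begin{equation}\label{eq:claim}
\mathcal I(v)\coloneqq\int_S\big(1-\Re\xi_v(1+f)\big)\dd\mu=\infty\quad\text{for almost every }v.
\end{equation}
If not, $\mathcal I$ is bounded on some bounded set $U$ of positive Lebesgue measure $|U|$. Set $\mathcal J(z)\coloneqq\int_U(1-\Re\xi_v(z))\dd v$, so that
\[\mathcal J(e^{a+i\theta})=\int_U\big(1-\cos(va+\theta)\big)\dd v.\]
The function $\mathcal J$ is continuous and positive on $\mathbb C\setminus\{0,1\}$. By the Riemann--Lebesgue lemma, it tends to $|U|=\mathcal J(0)$ at $0$ and at infinity. Near $1$, it is comparable to the positive definite form $\int_U(va+\theta)^2\dd v$. Hence $\mathcal J(1+z)\ge c\,(1\wedge|z|^2)$ for some $c>0$ and all $z\in\mathbb C$. By Tonelli's theorem,
\[c\int_S1\wedge|f|^2\dd\mu\le\int_U\mathcal I(v)\dd v<\infty,\]
contrary to the assumption. This proves \eqref{eq:claim}.

Let $\psi\in\mathcal C_c^\infty(\mathbb R)$, and write $\psi(a)=\int\hat\psi(v)e^{iva}\dd v$ with $\hat\psi\in L^1$. The function
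\[\Psi(z)\coloneqq\int\hat\psi(v)\xi_v(z)\dd v\]
equals $\psi(\log|z|)z/|z|$ for $z\ne0$ and vanishes at $0$. It is thus bounded and continuous on $\mathbb C$. Let $u_j\to\infty$ and $c_j\in\mathbb C$, and fix $w\ge0$. For $u_j\ge w$, multiplicativity, independence and \eqref{eq:campbell} give
\[\big|\E\big[\Psi(c_j\Pi_{u_j})\,\big|\,\mathcal P\cap S_w\big]\big|\le\int|\hat\psi(v)|\exp\Big(-\int_{S_{u_j}\setminus S_w}\big(1-\Re\xi_v(1+f)\big)\dd\mu\Big)\dd v.\]
The right-hand side is deterministic. It tends to $0$ by \eqref{eq:claim} and dominated convergence, since $\mu(S_w)<\infty$.

Suppose that $c_j\Pi_{u_j}\to Y$ in law. Then $\E[\Psi(Y)]=0$ for every $\psi$. If $Y$ is integrable, we let $\psi\ge0$ increase to the exponential function, and get $\E[Y]=0$.

Suppose that the convergence holds in probability. Then $\E[\Psi(Y)\mid\mathcal P\cap S_w]=0$ for all $w$. Since $Y$ is almost surely a function of $\mathcal P$, letting $w\to\infty$ gives $\Psi(Y)=0$ almost surely. As $\psi$ is arbitrary, $Y=0$ almost surely.
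\end{proof}

\subsection{Small loops: proof of Theorem~\ref{th:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Lemma~\ref{le:dicho} with $\mu=\alpha\Lambda$, $\sigma=1/T$ and $f=\chi^{>N}$. By \eqref{H}, the sets $S_u=\sL_{1/u}$ have finite measure. On $\{T>1\}$, $f=\chi$ is bounded by $2$. Each $\chi^{(k)}=\chi^{>k-1}-\chi^{>k}$ is integrable on $\sL_\delta$ by \eqref{eq:upper}, so $D_N$ is well defined.

Suppose that $d<2\kappa_N$. Choose an integer $k$ with $N<k\le\kappa_N$ and $d<2k$. For $p\ge2$, \eqref{eq:upper} gives
\[\int_{\{T\le1\}}|f|^p\dd\Lambda\le C\int_0^1t^{(pk-d)/2}\,\frac{\mathrm dt}t<\infty.\]
Hence $Q_{N,\delta}/\E[Q_{N,\delta}]$ converges almost surely and in every $L^p$ to a variable with mean $1$. By \eqref{eq:campbell}, the definition of $D_N$ and Lemma~\ref{le:mellin},
\[e^{-\alpha D_N(\delta)}\,\E[Q_{N,\delta}]=\exp\Big(\alpha\int_{\sL_\delta}\chi\dd\Lambda-\alpha D(\delta)\Big)\xrightarrow[\delta\to0]{}e^{\alpha\zeta'(0)}.\]
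This proves the first part. If $N\ge\lfloor d/2\rfloor$, then indeed $\kappa_N\ge N+1>d/2$.

Suppose that $d\ge2\kappa_N$. By \eqref{eq:lower}, for some $t_0>0$,
\[\int_\sL1\wedge|f|^2\dd\Lambda\ge c\int_0^{t_0}t^{\kappa_N-d/2}\,\frac{\mathrm dt}t=\infty.\]
The second part of Lemma~\ref{le:dicho} concludes.
\end{proof}

\begin{remark}
For $N\ge d$, the bound \eqref{eq:upper} with $p=1$ shows that $\chi^{>N}\in L^1(\Lambda)$. The product over the whole soup then converges absolutely, and $D_N(\delta)$ has a finite limit $D_N(0)$. In this case the formula involves no cut-off at all:
\[\frac{\det(L_0)^{\alpha/n_0}}{\det(L_1)^{\alpha/n_1}}=e^{-\alpha D_N(0)}\,\E\Big[\prod_{\ell\in\cL}\big(1+\chi^{>N}(\ell)\big)\Big].\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We apply Theorem~\ref{th:main} with $N=1$, and we have to check that $2\kappa_1=d_c$. By \eqref{eq:H2}, $\chi^{(2)}$ is trivial if and only if $\tr F\equiv0$. This settles the first case of \eqref{eq:dc}.

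Suppose that $\tr F\equiv0$. By \eqref{eq:radial}, $\tr A^{[j]}=0$ for all $j$. Since $H^{(3)}=-\Omega^{(3)}$, the term $\chi^{(3)}$ is trivial. The holonomy $H$ is an isometry, so
\begin{equation}\label{eq:unitary}
\Re\chi=-\tfrac12\tr\big((H-I)^*(H-I)\big).
\end{equation}
Along a shrinking smooth loop, the coefficient of $\lambda^4$ in this identity is
\[\Re\chi^{(4)}=-\tfrac12\tr\big(H^{(2)*}H^{(2)}\big).\]
If $F_{ij}(x)\ne0$, this is non-zero when $y$ is a circle in the $(i,j)$ coordinate plane. Hence $\kappa_1=4$ if $F\not\equiv0$. If $F\equiv0$, all the $A^{[j]}$ vanish and $\kappa_1=\infty$.

Passing from a complex bundle to the underlying real one replaces $\tr$ with $\Re\tr$, and makes the curvature traceless. It doubles both the rank and the multiplicity of each eigenvalue, so it leaves $h$, $\zeta$ and $D$ unchanged. This gives the statement about $\Re\tr$.

It remains to prove \eqref{eq:a4}. As $h$ is real, we may replace $\chi$ with $\Re\chi$ in the expression of $h$ given by Lemma~\ref{le:FK}. We then use \eqref{eq:unitary}, and \eqref{eq:limit} with $k=2$. The L\'evy areas $\mathcal A^{ij}(\beta)$, $i<j$, are centred and uncorrelated, with variance $1/12$. Therefore
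\[\lim_{t\to0}\,(2\pi t)^{d/2}\,t^{-2}h(t)=-\frac12\int_M\E\Big[\tr\big(H^{(2)*}H^{(2)}\big)(x,\beta)\Big]\dd x=-\frac{\YM(\nabla)}{24}.\qedhere\]
\end{proof}

Taking differences in \eqref{eq:a4} shows that $D=0$ for any two connections when $d\le3$ and $V_0=V_1=0$. The values of $a_0,a_1,a_2$ in Remark~\ref{rk:pot} follow from Lemma~\ref{le:FK}, from \eqref{eq:H2}, and from \eqref{eq:limit} with $k=2$ and $\phi$ linear.

\subsection{Large loops: proof of Theorem~\ref{th:cond} and Proposition~\ref{prop:gap}}

\begin{proof}[Proof of Theorem~\ref{th:cond}]
Set $f\coloneqq\rho(T)\chi$ and $\mu\coloneqq\alpha\rho(T)^{-1}\Lambda$. The loops of $\cL^+$ are kept independently of one another, so
\[\E\big[Q_\delta^R\,\big|\,\cL^+\big]=\prod_{\ell\in\cL^+,\ \delta\le T(\ell)\le R}\big(1+f(\ell)\big).\]
Let $v\coloneqq\max_i\|V_i\|_\infty$. Since $|\chi|\le2e^{vT}$, we have $|f|\le2$. Choose an integer $k$ with $2\le k\le\kappa_1$ and $d<2(k+q)$. By \eqref{eq:upper},
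\[\int_\sL|f|^2\dd\mu=\alpha\int_\sL\rho(T)|\chi|^2\dd\Lambda\le C\int_0^1t^{q+k-d/2}\,\frac{\mathrm dt}t+C\int_1^\infty e^{(2v-K)t}\,\frac{\mathrm dt}t<\infty.\]
Thus $f\in L^p(\mu)$ for all $p\ge2$.

Apply the first part of Lemma~\ref{le:dicho} twice: on $\{T\le1\}$ with $\sigma=1/T$, and on $\{T>1\}$ with $\sigma=T$. The two limits are independent. It follows that $\E[Q_\delta^R\mid\cL^+]/\E[Q_\delta^R]$ converges almost surely and in every $L^p$ to a variable with mean $1$. Finally,
\[\E[Q_\delta^R]=\exp\Big(\alpha\int_{\{\delta\le T\le R\}}\chi\dd\Lambda\Big),\]
and we conclude by Lemma~\ref{le:mellin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We may complexify the bundles if they are real. The product $\tau_i\overline{\tau_j}$ is the Wilson loop of $E_i\otimes\overline{E_j}$. Let $L_{ij}$ be the corresponding operator. By Lemma~\ref{le:FK},
\[\int_Mp_t(x,x)\,\E_{t,x,x}\big[|\chi|^2\big]\dd x=\sum_{i,j}\frac{(-1)^{i+j}}{n_in_j}\Tr e^{-tL_{ij}}\xrightarrow[t\to\infty]{}\sum_{i,j}\frac{(-1)^{i+j}}{n_in_j}\dim\ker L_{ij}.\]

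Let $G$ be the closure of the holonomy group of $E_0\oplus E_1$ at the root of a loop on which $\chi\ne0$. Write its elements as $(g_0,g_1)$. The kernel of $L_{ij}$ consists of the parallel sections, which correspond to the $G$-invariant vectors of the fibre. Its dimension is therefore $n_in_j\int_G\tr g_i\,\overline{\tr g_j}\dd g$, where $\mathrm dg$ is the Haar probability measure. The limit above equals
\[\int_G|\tr g_1-\tr g_0|^2\dd g,\]
which is positive because the integrand is continuous and not identically zero.

Since $|\chi|\le2$ and $\int_\delta^\infty\mathrm dt/t=\infty$, we get $\int_{\sL_\delta}1\wedge|\chi|^2\dd\Lambda=\infty$. We apply the second part of Lemma~\ref{le:dicho} on $\sL_\delta$, with $\sigma=T$.
\end{proof}

\section{Proof of the expansion along small loops}\label{sec:tech}

We prove Proposition~\ref{prop:tech}. Fix $x\in M$ and $t\in(0,1]$, and set $\lambda\coloneqq\sqrt t$. We identify $T_xM$ with $\mathbb R^d$ through an orthonormal basis, and work in normal coordinates and in the radial gauge. By compactness, all derivatives of the metric, of $A$ and of $V$ are bounded on $B(0,2r)$, uniformly in $x$. We multiply $A$ and $V$ by a fixed cut-off function, equal to $1$ on $B(0,r)$ and supported in $B(0,2r)$, and regard them as defined on $\mathbb R^d$. No constant below depends on $x$ or $t$.

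\subsection{Orders of magnitude for It\^o processes}

Consider It\^o processes on $[0,1]$, driven by a $d$-dimensional Brownian motion $B$ and depending on the parameters $x$ and $t$:
\[X_u=X_0+\int_0^ua_v\dd B_v+\int_0^uc_v\dd v.\]
For $\varepsilon=\varepsilon(t)$, we write $X=\cO(\varepsilon)$ if for every $p\ge2$,
\[\|X_0\|_{L^p}+\sup_{u<1}\|a_u\|_{L^p}+\sup_{u<1}\sqrt{1-u}\,\|c_u\|_{L^p}\le C_p\,\varepsilon.\]
The weight $\sqrt{1-u}$ accommodates the singular drift of a bridge. Vector and matrix processes are treated entrywise. Note that the process $u\mapsto u$ is $\cO(1)$.

\begin{lemma}\label{le:calculus}
Let $X=\cO(\varepsilon)$ and $Y=\cO(\eta)$.
\begin{enumerate}
\item For every $p$, $\|\sup_u|X_u|\|_{L^p}\le C_p\varepsilon$.
\item $\int_0^\cdot X\circ\mathrm dY=\cO(\varepsilon\eta)$.
\item Suppose that $\varepsilon=1$. If a function $f$ and its first two derivatives are bounded by $C\eta(1+|\cdot|)^j$ for some fixed $j$, then $f(X)=\cO(\eta)$.
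\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from the Burkholder--Davis--Gundy and Minkowski inequalities, since $(1-u)^{-1/2}$ is integrable. The integral in the second point has diffusion coefficient $Xa^Y$ and drift $Xc^Y+\frac12a^X\cdot a^Y$. We bound both using the first point and H\"older's inequality. The third point follows in the same way from It\^o's formula.
\end{proof}

\subsection{Coupling with the Euclidean bridge}

Under $\PP_{t,x,x}$, the process $W$ is a Brownian motion with drift $\grad\log p_{t-s}(\cdot,x)$ on $[0,t)$ \cite[Section 5.4]{Hsu}. Write
\[p_s(w,x)=(2\pi s)^{-d/2}e^{-\dist(w,x)^2/2s}\,\Phi_s(w,x).\]
By the strong form of the heat kernel expansion \cite[Theorem 1.1]{Ludewig}, $\Phi_s$ converges as $s\to0$, in $\mathcal C^1$ on the compact set $\{\dist(w,x)\le r\}$, to the leading heat coefficient, which is smooth and positive. Hence $\grad\log\Phi_s$ is bounded on this set for $s\le1$. By the Gauss lemma, the gradient of $\frac12\dist(\cdot,x)^2$ is the vector field $y$ in normal coordinates.

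Let $\theta$ be the exit time of $W$ from $B(x,r)$, with $\theta=\infty$ if there is no exit. Before time $\theta\wedge t$, the process $y\coloneqq\exp_x^{-1}W$ thus satisfies
\[\mathrm dy_s=\Sigma(y_s)\dd\widetilde B_s+\Big(\tilde e(s,y_s)-\frac{y_s}{t-s}\Big)\dd s,\qquad|\Sigma(y)-I|\le C|y|,\quad|\tilde e|\le C.\]
Here $\Sigma$ is the square root of the inverse metric, and $\widetilde B$ is a Brownian motion, continued independently after time $\theta$.

We now rescale. Set $B_u\coloneqq\lambda^{-1}\widetilde B_{tu}$, and
\[(\Sigma_u,e_u)\coloneqq\begin{cases}\big(\Sigma(y_{tu}),\,\lambda\tilde e(tu,y_{tu})\big)&\text{if }tu<\theta,\\(I,0)&\text{otherwise.}\end{cases}\]
For $u<1$, define
\[z_u\coloneqq(1-u)\int_0^u\frac{\Sigma_v\dd B_v+e_v\dd v}{1-v},\qquad\beta_u\coloneqq(1-u)\int_0^u\frac{\mathrm dB_v}{1-v}.\]
The process $\beta$ is a standard Brownian bridge, and this defines the coupling. Solving the linear equation for $y$ shows that $y_{tu}=\lambda z_u$ as long as $tu\le\theta$. In particular, for all $u$,
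\[|\Sigma_u|\le C,\qquad|\Sigma_u-I|\le C\lambda|z_u|,\qquad|e_u|\le C\lambda.\]

\begin{lemma}\label{le:bridge}
The processes $z$ and $\beta$ extend continuously to $[0,1]$, and
\[z=\cO(1),\qquad\beta=\cO(1),\qquad z-\beta=\cO(\lambda).\]
\end{lemma}

\begin{proof}
Consider a process of the form
\[X_u=(1-u)\int_0^u\frac{a_v\dd B_v+c_v\dd v}{1-v},\qquad\|a_v\|_{L^p}+\|c_v\|_{L^p}\le C_p\varepsilon\ \text{ for all }p\ge2.\]
By the Burkholder--Davis--Gundy and Minkowski inequalities,
\[\|X_u\|_{L^p}\le C_p\,\varepsilon\,(1-u)\Big(\frac1{\sqrt{1-u}}+\log\frac1{1-u}\Big)\le C_p'\,\varepsilon\sqrt{1-u}.\]
Since $\mathrm dX_u=a_u\dd B_u+\big(c_u-X_u/(1-u)\big)\dd u$, the process extends to $[0,1]$ with $X_1=0$, and $X=\cO(\varepsilon)$. We apply this to $z$ and $\beta$ with $\varepsilon=1$. We then apply it to $z-\beta$, for which $a=\Sigma-I$, $c=e$ and $\varepsilon=\lambda$.
\end{proof}

We have $r\wedge\sup_s\dist(W_s,x)\le\lambda\sup_u|z_u|$, so Lemmas~\ref{le:calculus} and \ref{le:bridge} give the last bound of Proposition~\ref{prop:tech}. By Markov's inequality,
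\begin{equation}\label{eq:exit}
\PP(\theta<\infty)\le C_j\lambda^j\quad\text{for every }j\ge1.
\end{equation}

\subsection{Expansion of the holonomy}

Write $\Omega^{(k)}[z]$ and $H^{(k)}[z]$ for the processes \eqref{eq:rec} driven by $z$, and similarly for $\beta$. They are linear combinations of iterated integrals, with bounded coefficients. By Lemma~\ref{le:bridge} and repeated use of the second point of Lemma~\ref{le:calculus}, they are all $\cO(1)$, and
\begin{equation}\label{eq:compare}
H^{(k)}[z]-H^{(k)}[\beta]=\cO(\lambda).
\end{equation}
In particular, the second bound of Proposition~\ref{prop:tech} holds.

Now define
\[\Omega_u\coloneqq\int_0^u\Big(\lambda A(\lambda z_v)\circ\mathrm dz_v+\lambda^2V(\lambda z_v)\dd v\Big),\]
and let $G$ solve
\begin{equation}\label{eq:G}
G_u=I-\int_0^u(\circ\,\mathrm d\Omega_v)\,G_v.
\end{equation}
On the event $\{\theta=\infty\}$, we have $G_1=H(W)$, and $\lambda^kH^{(k)}_1[z]=H^{(k)}(W)$ for all $k\ge2$.

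\begin{lemma}\label{le:expansion}
For every $N\ge0$,
\[G=\sum_{k=0}^N\lambda^kH^{(k)}[z]+\cO(\lambda^{N+1}).\]
\end{lemma}

\begin{proof}
Let $N\ge1$. By Taylor's formula and $A^{[0]}=0$, the two functions
\[w\mapsto\lambda A(\lambda w)-\sum_{j=2}^N\lambda^jA^{[j-1]}(w),\qquad w\mapsto\lambda^2V(\lambda w)-\sum_{j=2}^N\lambda^jV^{[j-2]}(w)\]
are bounded, together with their first two derivatives, by $C\lambda^{N+1}(1+|w|)^N$. By Lemma~\ref{le:calculus},
\begin{equation}\label{eq:Omega}
\Omega=\sum_{j=2}^N\lambda^j\Omega^{(j)}[z]+\cO(\lambda^{N+1}).
\end{equation}
In particular, $\Omega=\cO(\lambda^2)$.

As $A$ is skew-adjoint, $|G|\le e^{\|V\|_\infty}$. In the It\^o form of \eqref{eq:G}, the coefficients are $G$ multiplied by the coefficients of $\Omega$, or by quadratic expressions in its diffusion coefficient. Hence $G=\cO(1)$. Inserting this in \eqref{eq:G} gives $G=I+\cO(\lambda^2)$, which is the claim for $N=0$ and $N=1$.

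Let $N\ge2$, and assume the claim at all lower orders. Insert \eqref{eq:Omega} in \eqref{eq:G}. In the integral against $\lambda^j\Omega^{(j)}[z]$, replace $G$ with its expansion of order $N-j$. By Lemma~\ref{le:calculus}, every error term is $\cO(\lambda^{N+1})$, so that
\[G=I-\sum_{j=2}^N\sum_{i=0}^{N-j}\lambda^{i+j}\int_0^\cdot\big(\circ\,\mathrm d\Omega^{(j)}[z]\big)H^{(i)}[z]+\cO(\lambda^{N+1}).\]
By \eqref{eq:rec}, this is the claim at order $N$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:tech}]
Let $k\ge2$, and set $Y\coloneqq G_1-\sum_{j<k}\lambda^jH^{(j)}_1[z]$. By Lemma~\ref{le:expansion} with $N=k$, by \eqref{eq:compare} and by the first point of Lemma~\ref{le:calculus},
\[\big\|Y-\lambda^kH^{(k)}(x,\beta)\big\|_{L^p}\le C\lambda^{k+1}.\]
On $\{\theta=\infty\}$, we have $H^{>k-1}(W)=Y$. On the complement, $H^{>k-1}(W)=H(W)-I$, which is bounded. By the Cauchy--Schwarz inequality and \eqref{eq:exit},
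\[\big\|H^{>k-1}(W)-Y\big\|_{L^p}\le\big(C+\|Y\|_{L^{2p}}\big)\,\PP(\theta<\infty)^{1/(2p)}\le C'\lambda^{k+1}.\]
Adding the last two estimates and dividing by $\lambda^k=t^{k/2}$ gives the first bound of the proposition.
\end{proof}

\end{document}
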